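\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\annsection}[1]{\bigskip\stepcounter{section}\noindent{\bf \thesection. #1. }}
\newcommand{\annsubsection}[1]{\medskip\stepcounter{subsection}\noindent{\it \thesubsection. #1. }\par\smallskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{defn}{Definition}
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\title{On Local Poincar\'e in Branching Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every metric measure space with the measure contraction property $MCP(K,N)$,
branching or not, is shown to support a weak local $L^p$-Poincar\'e inequality for
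all $p\ge1$ with $p>(N-1)/2$. For $N<3$ this includes $p=1$. For arbitrary $N$ the
$L^1$-inequality is obtained on infinitesimally strictly convex spaces, which we
prove to be essentially non-branching.
\end{abstract}

\annsection{Introduction}
Together with doubling, a Poincar\'e inequality is the basis of first order analysis
on a metric measure space $(X,d,m)$ (cf.\ \cite{HK,Ch}). Von Renesse \cite{vR}
derived the weak local $L^1$-Poincar\'e inequality from Ohta's measure contraction
property $MCP(K,N)$ \cite{Oh}, assuming that geodesics are almost surely unique or
can be chosen symmetrically (cf.\ also \cite{St,LV}). This covers essentially
non-branching spaces \cite{CM}, and the inequality is also known for Ahlfors
$N$-regular ones \cite{CC}. Under the stronger condition $CD(K,N)$ Rajala \cite{R1}
removed all extra assumptions, and he asked whether $MCP(K,N)$ alone is enough
\cite[Question 1.6]{R2}. The best general answer we know of is due to Eriksson-Bique
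\cite{EB}, who proved the $L^p$-inequality for $p>N+1$ and left the case $p=1$ as an
open question (cf.\ \cite{Ca}). In this note we prove the $L^p$-inequality on every
$MCP(K,N)$-space for
\[ p\ge1,\qquad p>\frac{N-1}2 \]
(Corollary \ref{cor:PI}). In particular the question has a positive answer for $N<3$.

The main step is to join two measures by contracting them towards each other in
turns, so that each of them suffers only half of the total compression. For this we
extend the contraction property from Dirac targets to arbitrary ones. One more
dimension is saved by keeping the whole transport on the rays of a single
$1$-Lipschitz function.

For $N\ge3$ we do not settle the case $p=1$ in general. We do settle it, for every
$N$, if the space is infinitesimally strictly convex in the sense of Gigli \cite{G2},
for instance infinitesimally Hilbertian. We show that this first order condition,
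combined with $MCP(K,N)$, forces almost sure uniqueness of geodesics and essential
non-branching (Theorem \ref{thm:nb} and Corollary \ref{cor:seg}). To our knowledge
such an implication was known only under the much stronger $RCD$ condition \cite{RS}.

\annsection{Preliminary study: An $L^2$-inequality by alternating contraction}

We first fix the terminology and illustrate the method in its simplest case.

Throughout, $(X,d)$ is a complete separable geodesic space and $m$ is a Borel measure
of full support which is finite on bounded sets. $B_R\subset B_{2R}$ are concentric
closed balls. Geodesics are minimizing, have constant speed and are parametrized on
$[0,1]$. We write $\ell=\ell(\gamma)$ for the length, $e_t(\gamma)=\gamma_t$ for the
evaluation map and $\Gamma(A,B)$ for the set of geodesics from $A$ to $B$. A Borel
function $g\ge0$ is an {\it upper gradient} of a Borel function $f$ if
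$|f(\gamma_1)-f(\gamma_0)|\le\ell\int_0^1g(\gamma_t)\,dt$ for all geodesics $\gamma$.
This is implied by the usual definition, in which all rectifiable curves are used.

Transported measures are finite but not normalized. A measure $\Pi$ on geodesics is
an {\it optimal plan} from $\mu$ to $\nu$ for the cost $d^q$ if $(e_0,e_1)_*\Pi$ is
a coupling of $\mu$ and $\nu$ with least integral of $d^q$. For $q=2$ this least
value is $W_2(\mu,\nu)^2$. For Kantorovich duality and cyclical monotonicity we
refer to \cite[Chapter 5]{Vi}.

\begin{prop}\label{prop:model}
Let $N<4$. Suppose that for all compactly supported $\mu\le am$ and $\nu$ of equal
mass some $d^2$-optimal plan from $\mu$ to $\nu$ satisfies
$e_{t*}\Pi\le a(1-t)^{-N}m$ for $t<1$. If $\mu_0,\mu_1\le m$ have compact support
and equal mass and $f$ is Lipschitz with upper gradient $g$, then
\[ \Bigl|\int f\,d\mu_0-\int f\,d\mu_1\Bigr|\le C_N\,W_2(\mu_0,\mu_1)\,\|g\|_{L^2(m)}. \]
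\end{prop}

\begin{proof}
Define recursively $\mu_{n+2}=e_{1/2*}\Pi_n$, where $\Pi_n$ is such a plan from
$\mu_n$ to $\mu_{n+1}$. Then $W_2(\mu_n,\mu_{n+1})\le2^{-n}W_2(\mu_0,\mu_1)$. The
density bound grows by the factor $2^N$ from $\mu_n$ to $\mu_{n+2}$, so that
$\mu_n\le2^{Nn/2}m$. The Cauchy--Schwarz inequality on the first half of $\Pi_n$ gives
\[ \Bigl|\int f\,d\mu_n-\int f\,d\mu_{n+2}\Bigr|
 \le2^{-n}\,2^{N(n+2)/4}\,W_2(\mu_0,\mu_1)\,\|g\|_{L^2(m)}. \]
This is summable for $N<4$, and $\int f\,d\mu_n-\int f\,d\mu_{n+1}\to0$ because $f$
is Lipschitz.
\end{proof}

Contracting only one of the two measures would require $N<2$. On $N$-dimensional
manifolds of nonnegative Ricci curvature the hypothesis of the proposition follows
from the Jacobian estimate in \cite{CMS}. We shall now see that it holds on every
$MCP(0,N)$-space.

\annsection{Poincar\'e inequalities on spaces with the measure contraction property}

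\annsubsection{Measure contraction}

Let $s_k(r)$ be $\sin(\sqrt k\,r)$, $r$ or $\sinh(\sqrt{-k}\,r)$ according as $k>0$,
$k=0$ or $k<0$.

\begin{defn}[\cite{Oh}]
Let $N>1$ and $K=(N-1)k$. The space satisfies $MCP(K,N)$ if for every $o\in X$ and
every Borel set $A$ with $0<m(A)<\infty$ (within distance less than $\pi/\sqrt k$ of
$o$ if $k>0$) there is a measure $\Pi$ on $\Gamma(A,\{o\})$ with $e_{0*}\Pi=m|_A$ and
\[ e_{t*}\Bigl((1-t)\Bigl[\frac{s_k((1-t)\ell)}{s_k(\ell)}\Bigr]^{N-1}\Pi\Bigr)\le m,
 \qquad t\in[0,1]. \]
\end{defn}

From now on $(X,d,m)$ satisfies $MCP(K,N)$. The condition becomes weaker when $K$
decreases or $N$ increases \cite{Oh}, so we may assume $K\le0$. Put
$\kappa=\sqrt{-(N-1)K}$. Since $\sinh((1-t)r)\ge(1-t)e^{-tr}\sinh r$, the measure
$\Pi$ satisfies
\begin{equation}\label{mcp}
 e_{t*}\Pi\le(1-t)^{-N}e^{\kappa tD}\,m\qquad\text{for $t<1$, if }d(\cdot,o)\le D\text{ on }A.
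\end{equation}
This is all we shall use. It gives $m(B_{2R})\le2^Ne^{\kappa R}m(B_R)$, so closed
bounded sets are compact.

Approximating a target by finitely many points is the method of \cite{CH,CM,Ke},
where (essential) non-branching keeps the resulting pieces apart. In the next
proposition this is done instead by breaking ties in a fixed order.

\begin{prop}\label{prop:target}
Let $q\in\{1,2\}$, let $\mu\le am$ have compact support, let $S\ne\emptyset$ be
compact and let $d\le D$ on $\supp\mu\times S$. Let $\K$ be the set of measures
$\Pi$ on $\Gamma(\supp\mu,S)$ with $e_{0*}\Pi=\mu$ and
\[ e_{t*}\Pi\le a(1-t)^{-N}e^{\kappa tD}\,m\qquad\text{for all }t<1. \]
\begin{itemize}
\item[(i)] For each $w\in C(S)$ some $\Pi\in\K$ is concentrated on geodesics for
which $\gamma_1$ minimizes $d(\gamma_0,\cdot)^q-w$ over $S$.
\item[(ii)] For each measure $\nu$ on $S$ of the same mass as $\mu$, some $\Pi\in\K$
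is a $d^q$-optimal plan from $\mu$ to $\nu$.
\end{itemize}
\end{prop}

\begin{proof}
By Arzel\`a--Ascoli $\Gamma(\supp\mu,S)$ is compact, so $\K$ is convex and weakly
compact.

(i) Let $(y_j)$ be dense in $S$ and fix $n$. Let $V_j$ be the set of $x\in\supp\mu$
for which $j$ is the smallest index in $\{1,\dots,n\}$ minimizing
$d(x,y_j)^q-w(y_j)$. Let $\Pi_j$ be the measure from \eqref{mcp} for $A=V_j$ and
$o=y_j$, multiplied by $\frac{d\mu}{dm}(\gamma_0)$.

Suppose that $\gamma\in\Gamma(V_i,\{y_i\})$ and $\eta\in\Gamma(V_j,\{y_j\})$, of
lengths $\ell$ and $\ell'$, satisfy $\gamma_t=\eta_t$ for some $t\in(0,1)$. Then
\[ d(\gamma_0,y_j)^q+d(\eta_0,y_i)^q
 \le\bigl(t\ell+(1-t)\ell'\bigr)^q+\bigl(t\ell'+(1-t)\ell\bigr)^q\le\ell^q+\ell'^q. \]
Subtracting $w(y_i)+w(y_j)$ we see that $j$ is minimizing also for $\gamma_0$, and
$i$ also for $\eta_0$. Hence $i\le j\le i$. The measures $e_{t*}\Pi_j$ are therefore
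mutually singular, and $\sum_j\Pi_j\in\K$. Any weak limit point $\Pi\in\K$ of these
sums as $n\to\infty$ satisfies
\begin{equation}\label{min}
 \int\bigl(\ell^q-w(\gamma_1)\bigr)\,d\Pi=\int\min_{y\in S}\bigl(d(x,y)^q-w(y)\bigr)\,d\mu(x),
\end{equation}
which proves (i).

(ii) The function $J(\Pi,w)=\int(\ell^q-w(\gamma_1))\,d\Pi+\int w\,d\nu$ on
$\K\times C(S)$ is affine and continuous in each variable, and $\K$ is compact. The
minimax theorem \cite{Si} gives $\min_\Pi\sup_wJ=\sup_w\min_\Pi J$. By \eqref{min}
and Kantorovich duality the right hand side is the optimal cost from $\mu$ to $\nu$.
For a minimizer $\Pi$ on the left the supremum is thus finite, which forces
$e_{1*}\Pi=\nu$, and $\int\ell^q\,d\Pi$ is the optimal cost.
\end{proof}

\annsubsection{Poincar\'e inequality for $(X,d,m)$}

Closing a gap by iteration is also the idea behind \cite{R1,EB}, and transport along
the rays of a $1$-Lipschitz function is familiar from needle decompositions
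\cite{Kl}. We do not need the rays to be disjoint.

Fix a ball $B_R$ and a $1$-Lipschitz function $h:X\to\R$. Write $x\preceq y$ if
$h(y)-h(x)=d(x,y)$. This is a closed partial order. A geodesic with
$\gamma_0\preceq\gamma_1$ is called {\it increasing}; along it
$h(\gamma_t)=h(\gamma_0)+t\ell$. The compact set
\[ T=\{z\in X\,|\,x\preceq z\preceq y\text{ for some }x,y\in B_R\} \]
satisfies $B_R\subset T\subset B_{2R}$ and contains every increasing geodesic with
endpoints in $T$. It does not change if $h$ is replaced by $-h$.

For measures we write $\mu\preceq\nu$ if some coupling is concentrated on
$\{x\preceq y\}$. In this case the optimal cost for $d$ is $\int h\,d\nu-\int h\,d\mu$,
so {\it every} $d$-optimal plan is concentrated on increasing geodesics. The
{\it occupation measure} of a measure $\Sigma$ on geodesics is
$\int_0^1e_{t*}(\ell\,\Sigma)\,dt$. For $0<\sigma\le\frac12$ put
\[ \Theta=\frac{4^Ne^{4\kappa R}}{N-1}\,\sigma^{1-N}\ge1. \]

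\begin{lem}\label{lem:step}
Let $\delta>0$ and $\zeta\in\R$. Let $\mu\preceq\nu$ be measures on $T$ of mass $M$
with $\mu\le am$, such that $\zeta-h\in[\delta,2\delta]$ on $\supp\mu$ and
$h-\zeta\in[\sigma\delta,2\sigma\delta]$ on $\supp\nu$. Then there is a measure
$\Sigma$ on increasing geodesics in $T$ with $e_{0*}\Sigma=\mu$ and the following
properties.
\begin{itemize}
\item[(i)] The measure $\mu'=e_{1*}\Sigma$ satisfies $\mu'\preceq\nu$ and
$\sigma^2\delta\,\mu'\le\Theta\delta a\,m$, and
$\zeta-h\in[\sigma^2\delta,2\sigma^2\delta]$ on $\supp\mu'$.
\item[(ii)] The occupation measure $\omega$ of $\Sigma$ satisfies
$\omega\le\Theta\delta a\,m$, has mass at most $2\delta M$ and is concentrated on
$T\cap\{|h-\zeta|\le2\delta\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Pi$ be the $d$-optimal plan from $\mu$ to $\nu$ given by Proposition
\ref{prop:target}\,(ii), with $S=\supp\nu$ and $D=4R$. Its geodesics are increasing,
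lie in $T$ and have length $\ell\le4\delta$. Choose a level $u$ uniformly in
$[\zeta-2\sigma^2\delta,\zeta-\sigma^2\delta]$, independently of $\gamma$, and stop
$\gamma$ at the time $t$ at which $h(\gamma_t)=u$. Let $\Sigma$ be the distribution
of the stopped geodesic, reparametrized on $[0,1]$.

At the stopping time $(1-t)\ell=h(\gamma_1)-u\ge\sigma\delta$, hence
$t\le1-\sigma/4$. Therefore $\omega$ is bounded by
\[ \int_0^{1-\sigma/4}e_{t*}(\ell\,\Pi)\,dt
 \le4\delta a\,e^{4\kappa R}\int_0^{1-\sigma/4}(1-t)^{-N}dt\cdot m\le\Theta\delta a\,m. \]
The substitution $du=\ell\,dt$ shows that $\sigma^2\delta\,\mu'$ is bounded by the
same measure. The pair $(\gamma_t,\gamma_1)$ couples $\mu'$ with $\nu$, so
$\mu'\preceq\nu$. The remaining assertions hold because the stopped geodesics are
increasing and lie in $\{\zeta-2\delta\le h\le\zeta\}$.
\end{proof}

\begin{thm}\label{thm:transport}
Let $(X,d,m)$ satisfy $MCP(K,N)$, and let $p\ge1$ with $p>(N-1)/2$. If $\mu,\nu\le m$
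are measures on $B_R$ of the same mass $M$, and $f\in L^1(B_R)$ has the upper
gradient $g$ on $B_{2R}$, then
\[ \Bigl|\int f\,d\nu-\int f\,d\mu\Bigr|\le C\,R\,M^{1-1/p}\,\|g\|_{L^p(B_{2R})}, \]
where $C$ depends only on $N$, $p$ and $\kappa R$.
\end{thm}

\begin{proof}
Since $1-\frac{N-1}{2p}>0$, we can fix $\sigma\le\frac12$, depending only on $N$, $p$
and $\kappa R$, such that
\begin{equation}\label{sigma}
 \sigma\,\Theta^{1/(2p)}\le\tfrac12 .
\end{equation}
Let $\pi$ be a $d$-optimal coupling of $\mu$ and $\nu$. By Kantorovich duality there
is a $1$-Lipschitz function $h$ such that $\pi$ is concentrated on $\{x\preceq y\}$.
For $\delta>0$ and $\zeta\in\R$ let $\pi_{\delta,\zeta}$ be the restriction of $\pi$ to
\[ P_{\delta,\zeta}=\{(x,y)\,|\,\zeta-h(x)\in[\delta,2\delta],\
 h(y)-\zeta\in[\sigma\delta,2\sigma\delta]\}. \]
Let $M(\delta,\zeta)$ be its mass, and put
$\Delta(\delta,\zeta)=\int(f(y)-f(x))\,d\pi_{\delta,\zeta}$.

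{\it Step 1: the iteration.} Fix $\delta$ and $\zeta$, let $\mu_0,\mu_1\le m$ be the
marginals of $\pi_{\delta,\zeta}$, and put $\delta_n=\sigma^n\delta$. Apply Lemma
\ref{lem:step} successively to the pairs $(\mu_n,\mu_{n+1})$ with $\delta_n$ in place
of $\delta$, using $(h,\zeta)$ for even $n$ and $(-h,-\zeta)$ for odd $n$. Call the
results $\Sigma_n$, $\omega_n$ and $\mu_{n+2}=e_{1*}\Sigma_n$. By (i) the hypotheses
of the lemma are reproduced at each stage. We have $\mu_n\le a_nm$, where $a_0=a_1=1$
and $\delta_{n+2}a_{n+2}=\Theta\delta_na_n$. Hence $\delta_na_n\le\Theta^{n/2}\delta$.
By (ii), $\omega_n\le\Theta^{1+n/2}\delta\,m$, and H\"older's inequality gives
\begin{equation}\label{cost}
 \int g\,d\omega_n\le\bigl(2\delta_nM(\delta,\zeta)\bigr)^{1-1/p}
 \Bigl(\Theta^{1+n/2}\,\delta\int_{T\cap\{|h-\zeta|\le2\delta_n\}}g^p\,dm\Bigr)^{1/p}.
\end{equation}

{\it Step 2: gluing.} Disintegrate each $\Sigma_n$ with respect to its initial point
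and concatenate $\Sigma_0,\Sigma_2,\Sigma_4,\dots$ as a Markov chain. This gives a
measure on curves of length at most $2\delta$ with initial distribution $\mu_0$.
Their limit points are distributed as the weak limit of $\mu_{2n}$. In the same way
$\Sigma_1,\Sigma_3,\dots$ lead from $\mu_1$ to the weak limit of $\mu_{2n+1}$. The two
limits agree, since $\mu_n$ and $\mu_{n+1}$ have a coupling concentrated on
$\{d\le4\delta_n\}$. Reverse the second family of curves and glue it to the first at
the common limit. We obtain a measure on curves in $T$ with endpoint distributions
$\mu_0$ and $\mu_1$. Along these curves $h$ increases at unit speed with respect to
arc length, so they are geodesics, and their occupation measure is $\sum_n\omega_n$.
Consequently
\[ |\Delta(\delta,\zeta)|=\Bigl|\int f\,d\mu_1-\int f\,d\mu_0\Bigr|\le\sum_{n\ge0}\int g\,d\omega_n . \]

{\it Step 3: averaging.} Write $\|g\|=\|g\|_{L^p(B_{2R})}$. By Fubini's theorem
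\[ \int_\R M(\delta,\zeta)\,d\zeta\le\delta M,\qquad
 \int_\R\int_{T\cap\{|h-\zeta|\le2\delta_n\}}g^p\,dm\,d\zeta\le4\delta_n\|g\|^p. \]
Now bound $|\Delta|$ by the sum of the right hand sides of \eqref{cost} and integrate
in $\zeta$. H\"older's inequality and \eqref{sigma} yield
\begin{equation}\label{avg}
 \int_\R|\Delta(\delta,\zeta)|\,d\zeta
 \le\sum_{n\ge0}4\delta_n\delta\,\Theta^{\frac1p+\frac n{2p}}M^{1-1/p}\|g\|
 \le8\delta^2\,\Theta^{1/p}M^{1-1/p}\|g\|.
\end{equation}
For $x\preceq y$ with $x\ne y$, the substitution $\zeta-h(x)=\alpha\delta$,
$h(y)-\zeta=\beta\sigma\delta$ gives
\[ \int_0^\infty\!\!\int_\R1_{P_{\delta,\zeta}}(x,y)\,d\zeta\,\frac{d\delta}{\delta^2}
 =\int_1^2\!\!\int_1^2\frac{\sigma\,d\alpha\,d\beta}{\alpha+\sigma\beta}=:c_\sigma\ge\frac\sigma3 , \]
independently of $(x,y)$. Moreover $\pi_{\delta,\zeta}=0$ for $\delta>2R$. Hence
\[ c_\sigma\int(f(y)-f(x))\,d\pi
 =\int_0^{2R}\!\!\int_\R\Delta(\delta,\zeta)\,d\zeta\,\frac{d\delta}{\delta^2}, \]
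and \eqref{avg} proves the theorem with $C=48\,\Theta^{1/p}/\sigma$.
\end{proof}

\begin{cor}[$L^p$-Poincar\'e inequality]\label{cor:PI}
Let $(X,d,m)$ satisfy $MCP(K,N)$, and let $p\ge1$ with $p>(N-1)/2$. If
$f\in L^1(B_R)$ has mean value $f_{B_R}$ and upper gradient $g$ on $B_{2R}$, then
\[ \frac1{m(B_R)}\int_{B_R}|f-f_{B_R}|\,dm
 \le C\,R\,\Bigl(\frac1{m(B_{2R})}\int_{B_{2R}}g^p\,dm\Bigr)^{1/p}, \]
where $C$ depends only on $N$, $p$ and $\kappa R$. In particular $p=1$ is admissible
if $N<3$, and $C$ does not depend on $R$ if $K\ge0$.
\end{cor}

\begin{proof}
Let $c$ be a median of $f$ on $B_R$. Choose $\rho:B_R\to[0,1]$ with $\rho=1$ on
$\{f>c\}$, $\rho=0$ on $\{f<c\}$ and $\int\rho\,dm=m(B_R)/2$. For $\nu=\rho\,m|_{B_R}$
and $\mu=(1-\rho)\,m|_{B_R}$ we have
\[ \int f\,d\nu-\int f\,d\mu=\int_{B_R}|f-c|\,dm\ge\frac12\int_{B_R}|f-f_{B_R}|\,dm. \]
Apply Theorem \ref{thm:transport} and $m(B_{2R})\le2^Ne^{\kappa R}m(B_R)$.
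\end{proof}

{\it Examples.} On every $MCP(K,3)$-space the inequality holds for all $p>1$, whereas
\cite{EB} gives $p>4$. This class contains the branching spaces of non-constant
dimension from \cite{KR}. The $L^2$-inequality holds whenever $N<5$.

\annsubsection{Infinitesimal strict convexity and branching}

For a compactly supported Lipschitz function $f$ let $|Df|$ be its minimal $2$-weak
upper gradient. We use the following standard facts (cf.\ \cite{G2}). Almost
everywhere, $|Df|$ is bounded by the slope $\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$, and
$|D(\alpha f+\beta\theta)|\le|\alpha||Df|+|\beta||D\theta|$. If $\Pi$ is a finite
measure on curves $[t_0,t_1]\to X$ of uniformly bounded speed, and $e_{u*}\Pi\le Cm$
for all $u$, then
\begin{equation}\label{wug}
 \int|f(\gamma_{t_1})-f(\gamma_{t_0})|\,d\Pi\le\int\!\!\int_{t_0}^{t_1}|Df|(\gamma_u)\,|\dot\gamma_u|\,du\,d\Pi .
\end{equation}
By convexity and dominated convergence the two limits
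\[ D^\pm f(\nabla\theta)=\lim_{\lambda\to0^\pm}\frac{|D(\theta+\lambda f)|^2-|D\theta|^2}{2\lambda} \]
exist in $L^1(m)$. They vanish almost everywhere on open sets where $f$ is constant.

\begin{defn}[\cite{G2}]
The space is infinitesimally strictly convex if $D^+f(\nabla\theta)=D^-f(\nabla\theta)$
almost everywhere for all Sobolev functions $f$ and $\theta$.
\end{defn}

We need this only for compactly supported Lipschitz functions, and we write
$Df(\nabla\theta)$ for the common value. Infinitesimally Hilbertian spaces are
infinitesimally strictly convex \cite{G2}.

\begin{thm}\label{thm:nb}
Let $(X,d,m)$ be infinitesimally strictly convex and satisfy $MCP(K,N)$. If
$G\subset X\times X$ is closed and $d^2$-cyclically monotone, then $m$-almost every
point is the initial point of at most one geodesic $\gamma$ with
$(\gamma_0,\gamma_1)\in G$.
\end{thm}

Step 2 of the proof is the comparison of horizontal and vertical derivatives from
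\cite{G2}, and Step 5 is the overlap argument of \cite{G1,CH}. The new point is
Step 4, which supplies the disjointness that non-branching provides in \cite{G1,CH}.

\begin{proof}
By exhaustion we may assume that $G$ is compact. Let $A$ and $B$ be its projections
and $D=\diam(A\cup B)$. By cyclical monotonicity there are $\varphi\in C(A)$ and
$\psi\in C(B)$ with $\varphi(x)+\psi(y)\le d(x,y)^2/2$ on $A\times B$ and equality on
$G$. For compact $S\subset B$ let $\G(S)$ be the compact set of all
$\gamma\in\Gamma(A,S)$ whose endpoints give equality, and put $Z_t(S)=e_t\G(S)$.

For $x\in A$, $y\in B$, $z\in X$ and $0<t<1$ we have
\begin{equation}\label{pot}
 \varphi(x)+\psi(y)\le\frac{d(x,y)^2}2\le\frac{d(x,z)^2}{2t}+\frac{d(z,y)^2}{2(1-t)} .
\end{equation}
Equality holds throughout if $(x,z,y)=(\gamma_0,\gamma_t,\gamma_1)$ with
$\gamma\in\G(B)$. Conversely, in the case of equality, any geodesic from $x$ to $z$ on
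$[0,t]$ followed by any geodesic from $z$ to $y$ on $[t,1]$ belongs to $\G(B)$.

{\it Step 1: forward and backward plans.} Let $0<t<1$ and $z=\gamma_t$ with
$\gamma\in\G(S)$. By \eqref{pot}, $\gamma_1$ minimizes $d(z,\cdot)^2-2(1-t)\psi$ over
$S$, and every other minimizer $y$ gives equality in \eqref{pot} with $x=\gamma_0$.
Likewise every minimizer $x\in A$ of $d(\cdot,z)^2-2t\varphi$ gives equality with
$y=\gamma_1$. Apply Proposition \ref{prop:target}\,(i) to $\mu=m|_{Z_t(S)}$ with these
two functions and reparametrize. We obtain measures $\Pi^+$ and $\Pi^-$ on the
restrictions to $[t,1]$ and to $[0,t]$ of curves in $\G(S)$, such that
\begin{equation}\label{pm}
 e_{t*}\Pi^\pm=m|_{Z_t(S)},\qquad
 e_{(t\pm\eps)*}\Pi^\pm\le(1+L\eps)\,m|_{Z_{t\pm\eps}(S)}\quad\text{for }0\le\eps\le1/L.
\end{equation}
The constant $L$ is independent of $S$ and locally bounded in $t\in(0,1)$. The same
construction gives $\Pi^+$ for $t=0$. Below, $\ell$ is the speed of a restricted
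curve.

{\it Step 2: both plans have the same derivative.} Fix $t\in(0,1)$ and put
\[ \theta(z)=\theta_t(z)=\min_{x\in A}\Bigl(\frac{d(x,z)^2}{2t}-\varphi(x)\Bigr). \]
After a cut-off far away from the curves in $\G(B)$, this is a compactly supported
Lipschitz function. It does not depend on $S$. For $\gamma\in\G(B)$ and $z$ near
$\gamma$, \eqref{pot} gives
\[ \psi(\gamma_1)-\frac{d(z,\gamma_1)^2}{2(1-t)}\le\theta(z)\le\frac{d(\gamma_0,z)^2}{2t}-\varphi(\gamma_0), \]
with equality on both sides at $z=\gamma_t$. So the slope of $\theta$ at $\gamma_t$ is
at most $\ell$, and $\theta(\gamma_{t\pm\eps})-\theta(\gamma_t)=\pm\eps\ell^2+O(\eps^2)$
uniformly in $\gamma$. We claim that for compactly supported Lipschitz $f$ and
$Z=Z_t(S)$
\begin{equation}\label{der}
 Q^\pm_\eps:=\pm\frac1\eps\int\bigl(f(\gamma_{t\pm\eps})-f(\gamma_t)\bigr)\,d\Pi^\pm
 \longrightarrow\int_ZDf(\nabla\theta)\,dm\qquad\text{as }\eps\downarrow0.
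\end{equation}
Indeed, \eqref{wug} for $F=\theta+\lambda f$ and Young's inequality give
\[ \int\ell^2\,d\Pi^\pm+O(\eps)+\lambda Q^\pm_\eps
 \le\frac1{2\eps}\int_0^\eps\!\!\int|DF|^2\,d\bigl(e_{(t\pm u)*}\Pi^\pm\bigr)\,du
 +\frac12\int\ell^2\,d\Pi^\pm. \]
As $u\to0$ the measures $e_{(t\pm u)*}\Pi^\pm$ converge weakly to $m|_Z$ with uniformly
bounded densities, and hence also against functions in $L^1(m)$. Since
$|D\theta|(\gamma_t)\le\ell$ almost surely, it follows that
\[ \limsup_{\eps\downarrow0}\lambda Q_\eps^\pm
 \le\frac12\int_Z\bigl(|D(\theta+\lambda f)|^2-|D\theta|^2\bigr)\,dm . \]
Divide by $\lambda$ and let $\lambda\to0$ from either side. Infinitesimal strict
convexity then yields \eqref{der}.

{\it Step 3: a two-sided estimate.} For $f\ge0$ as above put
$V_S^f(t)=\int_{Z_t(S)}f\,dm$. By \eqref{pm},
\[ (1+L\eps)\,V_S^f(t\pm\eps)\ge\int f(\gamma_{t\pm\eps})\,d\Pi^\pm=V_S^f(t)\pm\eps Q^\pm_\eps . \]
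The numbers $V_S^f(t)$ and $Q_\eps^\pm$ are bounded uniformly in $t$ and $\eps$, so
$V_S^f$ is locally Lipschitz on $(0,1)$. At each point of differentiability the two
inequalities and \eqref{der} give
\begin{equation}\label{two}
 \Bigl|(V_S^f)'(t)-\int_{Z_t(S)}Df(\nabla\theta_t)\,dm\Bigr|\le L\,V_S^f(t)\le L\int f\,dm .
\end{equation}

{\it Step 4: disjointness at interior times.} Let $S_1,S_2\subset B$ be compact and
disjoint. Put $S_3=S_1\cup S_2$, $I_t=Z_t(S_1)\cap Z_t(S_2)$ and $v(t)=m(I_t)$. Then
\begin{equation}\label{ie}
 1_{I_t}=1_{Z_t(S_1)}+1_{Z_t(S_2)}-1_{Z_t(S_3)} .
\end{equation}
Taking $f=1$ on a large ball in Step 3, we see that $v$ is locally Lipschitz on
$(0,1)$. Let $\mathcal F$ be the countable family of functions
$(1-n\dist(\cdot,U))^+$, where $n\in\mathbb N$ and $U$ is a finite union of open balls
from a countable base. For almost every $t$, the function $v$ and all $V^f_{S_i}$ with
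$f\in\mathcal F$ are differentiable at $t$.

Fix such a $t$, and let $f\in\mathcal F$ be equal to $1$ on a neighbourhood of the
compact set $I_t$. By compactness of $\G(S_1)$ and $\G(S_2)$, this neighbourhood
contains $I_u$ for all $u$ close to $t$. Thus $v=V_{S_1}^f+V_{S_2}^f-V_{S_3}^f$ near
$t$. We now combine the three estimates \eqref{two}. By \eqref{ie} the integrals of
$Df(\nabla\theta_t)$ add up to its integral over $I_t$, which vanishes because $f$ is
constant near $I_t$. Hence $|v'(t)|\le3L\int f\,dm$, and the infimum over all such $f$
gives
\[ |v'(t)|\le3L\,v(t)\qquad\text{for almost every }t\in(0,1). \]
The set $Z_t(S_i)$ lies within distance $(1-t)D$ of $S_i$, so $I_t$ is empty for $t$
close to $1$. By Gronwall's lemma $v=0$ on $(0,1)$.

{\it Step 5: the initial time.} Let $U_\eps$ be the closed $\eps D$-neighbourhood of
the compact set $I_0$. Restricting the plan $\Pi^+$ for $t=0$ and $S=S_i$ to curves
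starting in $I_0$, we get $m(I_0)\le(1+L\eps)\,m(Z_\eps(S_i)\cap U_\eps)$ for $i=1,2$.
As $v(\eps)=0$, the sum of these inequalities gives
$2m(I_0)\le(1+L\eps)\,m(U_\eps)$. Letting $\eps\to0$ we find $m(I_0)=0$.

Countably many pairs $S_1,S_2$ separate the points of $B$. So for almost every $x$
all curves in $\G(B)$ starting at $x$ have the same endpoint. For rational $r\in(0,1)$
the compact set $\{(\gamma_0,\gamma_r)\,|\,\gamma\in\G(B)\}$ is again cyclically
monotone, since it gives equality in $\varphi(x)+\theta_r(z)\le d(x,z)^2/(2r)$.
Applying what we have proved to these sets, we see that almost every $x$ determines
$\gamma_r$ for all rational $r$, and therefore determines $\gamma$.
\end{proof}

Recall from \cite{RS} that a space is {\it essentially non-branching} if every
$d^2$-optimal plan between absolutely continuous probability measures with finite
second moments is concentrated on a set of geodesics, no two of which agree on an
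interval $[0,t]$ with $t>0$.

\begin{cor}[Segment and $L^1$-Poincar\'e inequality]\label{cor:seg}
An infinitesimally strictly convex $MCP(K,N)$-space is essentially non-branching.
For every $y$, almost every $x$ is joined to $y$ by a unique geodesic $\gamma_{xy}$.
For Borel sets $A_1,A_2\subset B_R$ and Borel functions $g\ge0$,
\[ \int_{A_1}\int_{A_2}\int_0^1g(\gamma_{xy}(t))\,dt\,dm(y)\,dm(x)
 \le2^{N-1}e^{\kappa R}\bigl(m(A_1)+m(A_2)\bigr)\int_{B_{2R}}g\,dm . \]
If $g$ is an upper gradient of $f$, then
\[ \int_{B_R}\int_{B_R}\frac{|f(x)-f(y)|}{d(x,y)}\,dm(x)\,dm(y)
 \le2^Ne^{\kappa R}\,m(B_R)\int_{B_{2R}}g\,dm , \]
where the integrand is $0$ on the diagonal.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:nb} to the support of an optimal coupling whose first marginal
is absolutely continuous. It shows that the optimal plan is concentrated on geodesics
which are determined by their initial points. This is the first assertion. The second
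is the case $G=X\times\{y\}$.

The rest is the argument of Cheeger--Colding \cite{ChC} and von Renesse \cite{vR}. By
uniqueness, the measure in \eqref{mcp} for $A=A_1$ and $o=y\in A_2$ is the image of
$m|_{A_1}$ under $x\mapsto\gamma_{xy}$. With $D=2R$ we obtain
\[ \int_{A_1}\int_0^{1/2}g(\gamma_{xy}(t))\,dt\,dm(x)\le2^{N-1}e^{\kappa R}\int_{B_{2R}}g\,dm , \]
and we integrate this over $y\in A_2$. The interval $[\frac12,1]$ is treated by
exchanging $A_1$ and $A_2$, because $\gamma_{xy}(t)=\gamma_{yx}(1-t)$ for almost all
pairs. The last inequality is the case $A_1=A_2=B_R$.
\end{proof}

{\it Examples.} The corollary applies to all infinitesimally Hilbertian
$MCP(K,N)$-spaces. Since $CD(K,N)$ implies $MCP(K,N)$ \cite{R2}, it also shows that
infinitesimally strictly convex $CD(K,N)$-spaces with $N<\infty$ are essentially
non-branching. Strict convexity cannot be dropped from Theorem \ref{thm:nb}: the plane
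with the $\ell^1$-norm and Lebesgue measure satisfies $MCP(0,2)$, but almost every
pair of points is joined by many geodesics.

{\it Remark.} A counterexample to the $L^1$-Poincar\'e inequality under $MCP(K,N)$
would have to have $N\ge3$ and fail to be infinitesimally strictly convex. We do not
know whether one exists. The proof of Theorem \ref{thm:transport} still works if the
right hand side of \eqref{mcp} is multiplied by a constant, whereas the proof of
Theorem \ref{thm:nb} depends on the density bound being $1+O(t)$ as $t\to0$. It is
natural to ask whether this additional information can be used to lower the exponent
$(N-1)/2$ without any convexity assumption.

\end{document}
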